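\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{assumptions}{Assumptions}[section]
\newtheorem{remark}[assumptions]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumptions]{Theorem}
\newtheorem{lemma}[assumptions]{Lemma}
\newtheorem{corollary}[assumptions]{Corollary}

\addtokomafont{disposition}{\normalfont\scshape}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\step}[1]{\medskip\noindent\fbox{\textsf{Step #1.}}}

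\begin{document}

\title{\LARGE A short proof of the trajectorial dissipation of relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \small \noindent \textsc{Abstract.} Karatzas, Schachermayer, and Tschiderer showed that, along a Langevin--Smoluchowski diffusion observed backwards in time, the relative entropy process splits into a square-integrable martingale and the cumulative relative Fisher information. They also found the corresponding decomposition under a perturbation of the potential. We give a short, self-contained proof of both theorems. The exponential of the entropy increment is identified at the outset as a density between two probability measures on path space. Girsanov's theorem then yields the backward Brownian motion and the decomposition together, a pathwise inequality yields the integrability, and the perturbed theorem follows from the unperturbed one by a subtraction. We quote no time-reversal formula for diffusions and use no differential equation for the likelihood ratio.

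\bigskip

\noindent \textit{MSC 2020 subject classifications:} Primary 60H30, 60G44; secondary 60J60, 94A17

\bigskip

\noindent \textit{Keywords and phrases:} Relative entropy, Fisher information, time reversal, reversibility, Girsanov theorem
\end{abstract}


\section{Introduction}

This note gives a short proof of the two main theorems of Karatzas, Schachermayer, and Tschiderer \cite[Theorems 3.6 and 3.8]{KST20}. They describe, path by path, the decay of relative entropy that underlies the gradient flow picture of Jordan, Kinderlehrer, and Otto \cite{JKO98}. The idea of the proof is that the likelihood ratio process, read backwards and normalized to start at one, is itself a Girsanov density. This can be checked directly, before anything is known about the dynamics of the reversed diffusion.

\smallskip

The object of study is the Langevin--Smoluchowski equation
\begin{equation} \label{sde}
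\dd X(t) = -\nabla\Psi\big(X(t)\big)\,\dd t + \dd W(t), \qquad t \geqslant 0,
\end{equation}
where $W$ is a Brownian motion in $\R^n$ independent of $X(0)$. Its time marginals evolve by the Fokker--Planck equation
\begin{equation} \label{fp}
\partial_t p = \operatorname{div}(p\,\nabla\Psi) + \tfrac12\Delta p \qquad \text{on } (0,\infty)\times\R^n.
\end{equation}

\begin{assumptions} \label{ass} \
\begin{enumerate}[label=(\roman*)]
\item The potential $\Psi\colon\R^n\to\R$ is smooth and bounded from below.
\item The law of $X(0)$ has a Borel density $p^0$ with finite second moment and finite free energy:
\[
\int_{\R^n}|x|^2\,p^0(x)\,\dd x<\infty, \qquad \int_{\R^n}\big|\log p^0(x)+2\Psi(x)\big|\,p^0(x)\,\dd x<\infty.
\]
\item There are constants $c,R\geqslant0$ such that $\langle x,\nabla\Psi(x)\rangle\geqslant-c\,|x|^2$ whenever $|x|\geqslant R$.
\end{enumerate}
\end{assumptions}

These conditions are implied by Assumptions 1.2 of \cite{KST20}. That paper also postulates regularity and positivity of $p$, which hold automatically; see Lemma \ref{basic}. As there, $\ee^{-2\Psi}$ need not be integrable, and $p^0$ may be discontinuous and may vanish on a set of positive measure.

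\subsection{Preview}

Section \ref{approach} fixes the notation. Section \ref{theorems} states the two theorems, draws their first consequences, and recalls how they have been proved so far. The new proof occupies Section \ref{proofs}. Appendix \ref{app} verifies the standard facts collected in Lemma \ref{basic}.


\section{The stochastic approach} \label{approach}

\begin{lemma} \label{basic}
Under Assumptions \ref{ass}, the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every initial law, \eqref{sde} has a pathwise unique, non-explosive solution, which is thus unique in law. For the initial density $p^0$, each $X(t)$ has finite second moment.
\item For $t>0$ the law $P(t)$ of $X(t)$ has a density $p(t,\cdot\,)$, and $p$ is smooth and strictly positive on $(0,\infty)\times\R^n$.
\end{enumerate}
\end{lemma}

We take $X$ to be the coordinate process on path space, write $\PP$ for the law of the solution with initial density $p^0$, and put $p(0,\cdot\,)\coloneqq p^0$. Let $\mathrm{Q}$ be the measure on $\R^n$ with density $q\coloneqq\ee^{-2\Psi}$, and let
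\[
\ell(t,x)\coloneqq p(t,x)/q(x)
\]
be the \textit{likelihood ratio}. The \textit{relative entropy} and the \textit{relative Fisher information} are
\[
H\big(P(t)\,|\,\mathrm{Q}\big)\coloneqq\E_{\PP}\big[\log\ell(t,X(t))\big], \qquad
I\big(P(t)\,|\,\mathrm{Q}\big)\coloneqq\E_{\PP}\big[\,|\nabla\log\ell(t,X(t))|^2\,\big],
\]
the latter for $t>0$. Condition (ii) says, in particular, that $\log\ell(0,X(0))$ is integrable.

\smallskip

Given a horizon $T>0$, we restrict paths to $[0,T]$ and set
\[
Y_s\coloneqq X(T-s), \qquad \G_s\coloneqq\sigma(Y_u\colon 0\leqslant u\leqslant s), \qquad 0\leqslant s\leqslant T.
\]
A subscript $s$ always refers to reversed time, and corresponds to the argument $T-s$ in \cite{KST20}. Continuous martingales and Brownian motions of the \textit{backwards filtration} $(\G_s)$ remain such under its usual augmentation, so the theorems below hold for either version of the filtration.


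\section{The theorems} \label{theorems}

\subsection{Main results}

The first result is Theorem 3.6 of \cite{KST20}.

\begin{theorem} \label{main}
Under Assumptions \ref{ass}, fix $T>0$. Put $a_s\coloneqq\nabla\log\ell(T-s,Y_s)$ for $0\leqslant s<T$, and
\[
F_s\coloneqq\tfrac12\int_0^s|a_u|^2\,\dd u, \qquad 0\leqslant s\leqslant T.
\]
Then $\E_{\PP}[F_T]=\frac12\int_0^T I(P(t)\,|\,\mathrm{Q})\,\dd t<\infty$, and
\begin{equation} \label{bm}
\Wb_s\coloneqq Y_s-Y_0-\int_0^s\big(a_u-\nabla\Psi(Y_u)\big)\,\dd u, \qquad 0\leqslant s\leqslant T,
\end{equation}
is a $\PP$-Brownian motion of the backwards filtration. Moreover, $\PP$-almost surely,
\begin{equation} \label{dec}
M_s\coloneqq\log\ell(T-s,Y_s)-\log\ell(T,Y_0)-F_s=\int_0^s\langle a_u,\dd\Wb_u\rangle, \qquad 0\leqslant s\leqslant T.
\end{equation}
In particular, $M$ is a continuous martingale of the backwards filtration, bounded in $L^2(\PP)$, with quadratic variation $2F$.
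\end{theorem}

For the second result, fix $t_0\geqslant0$ and a smooth, compactly supported $B\colon\R^n\to\R$, and let $\beta\coloneqq\nabla B$. Denote by $\PP^\beta$ the law of the solution of
\begin{equation} \label{psde}
\dd X(t)=-(\nabla\Psi+\beta)\big(X(t)\big)\,\dd t+\dd W^\beta(t), \qquad t\geqslant t_0,
\end{equation}
started at time $t_0$ with law $P(t_0)$. Lemma \ref{basic} applies to the potential $\Psi+B$. We write $P^\beta(t)$ for the marginals, $p^\beta(t,\cdot\,)$ for their densities, and $\ell^\beta\coloneqq p^\beta/q$. The reference density $q$ is left unperturbed. The following is Theorem 3.8 of \cite{KST20}.

\begin{theorem} \label{pert}
Under Assumptions \ref{ass}, fix $T>t_0\geqslant0$. Put $a^\beta_s\coloneqq\nabla\log\ell^\beta(T-s,Y_s)$ for $0\leqslant s<T-t_0$, and
\[
F^\beta_s\coloneqq\int_0^s\Big(\tfrac12|a^\beta_u|^2+\big(2\langle\beta,\nabla\Psi\rangle-\operatorname{div}\beta\big)(Y_u)\Big)\,\dd u, \qquad 0\leqslant s\leqslant T-t_0.
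\]
Then $F^\beta_{T-t_0}\in L^1(\PP^\beta)$, and
\begin{equation} \label{pbm}
\Wb^\beta_s\coloneqq Y_s-Y_0-\int_0^s\big(a^\beta_u+\beta(Y_u)-\nabla\Psi(Y_u)\big)\,\dd u, \qquad 0\leqslant s\leqslant T-t_0,
\end{equation}
is a $\PP^\beta$-Brownian motion of the backwards filtration. Moreover, $\PP^\beta$-almost surely,
\begin{equation} \label{pdec}
M^\beta_s\coloneqq\log\ell^\beta(T-s,Y_s)-\log\ell^\beta(T,Y_0)-F^\beta_s=\int_0^s\langle a^\beta_u,\dd\Wb^\beta_u\rangle, \qquad 0\leqslant s\leqslant T-t_0,
\end{equation}
and $M^\beta$ is a continuous martingale of the backwards filtration, bounded in $L^2(\PP^\beta)$.
\end{theorem}

\begin{remark}
Substituting \eqref{sde} into \eqref{bm} gives $\Wb_s=W(T-s)-W(T)-\int_0^s\nabla\log p(T-u,Y_u)\,\dd u$, and likewise for $\Wb^\beta$ with $W^\beta$ and $p^\beta$. So these are the backward Brownian motions of \cite{KST20}. Note also that \eqref{dec} includes the endpoint $s=T$. It\^o's formula alone does not reach this point, because $\ell(0,\cdot\,)$ is merely measurable.
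\end{remark}

The proof of Theorem \ref{main} in \cite{KST20} has three parts. The dynamics of $Y$ are taken from the general theory of time reversal \cite{Foe85,HP86}, to which Appendix G of that paper is devoted. The drift of the entropy process is computed from a backwards Kolmogorov equation for $\ell$. Integrability is obtained by localization, together with a monotonicity property of the entropy which rests on extending a martingale theorem of Fontbona and Jourdain \cite{FJ16} to $\sigma$-finite path measures. For Theorem \ref{pert} these steps are carried out again, with a perturbed Kolmogorov equation. The journal version \cite{KST21} replaces the monotonicity argument by a separate proposition on local martingales, and retains the time-reversal theorem and the localization. The related treatments \cite{FJ16,Che25} also start from a time-reversal theorem. In \cite{CCGL23} such a theorem is proved for singular drifts, along with finiteness of the integrated Fisher information, by way of stochastic derivatives and an integration by parts formula.

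\smallskip

In the proof below, the first two parts are replaced by one density formula, \eqref{density}, and the third by one inequality, \eqref{pathwise}. Theorem \ref{pert} needs no argument of its own beyond It\^o's formula for $B(Y)$.

\subsection{Important consequences}

\begin{corollary}[\textsf{Dissipation of relative entropy}]
Under Assumptions \ref{ass}, the entropies below are finite, and
\begin{align*}
H\big(P(T)\,|\,\mathrm{Q}\big)&=H\big(P(0)\,|\,\mathrm{Q}\big)-\tfrac12\int_0^T I\big(P(t)\,|\,\mathrm{Q}\big)\,\dd t, && T>0,\\
H\big(P^\beta(T)\,|\,\mathrm{Q}\big)&=H\big(P(t_0)\,|\,\mathrm{Q}\big)-\E_{\PP^\beta}\big[F^\beta_{T-t_0}\big], && T>t_0.
\end{align*}
In particular, de Bruijn's identity $\frac{\dd}{\dd t}H(P(t)\,|\,\mathrm{Q})=-\frac12 I(P(t)\,|\,\mathrm{Q})$ holds for almost every $t>0$.
\end{corollary}

\begin{proof}
Take expectations in \eqref{dec} at $s=T$ and in \eqref{pdec} at $s=T-t_0$, then apply Lebesgue's differentiation theorem to the first identity.
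\end{proof}

In \cite{KST20} these identities are combined with a separate computation of the Wasserstein speed of the curves $P$ and $P^\beta$, to recover the steepest descent property of \cite{JKO98}. That computation is not part of the trajectorial theorems, and we do not revisit it.


\section{Details and proofs} \label{proofs}

We compare $\PP$ with the probability measure under which the \textit{reversed} path $Y$ solves the \textit{forward} equation \eqref{sde}, started from $P(T)$. This measure appears in Karatzas and Tschiderer \cite[Section 4]{KT20}, the work closest to ours. There it is the optimizer of a control problem, and it is constructed from the time-reversal formula and from Theorem \ref{main}. We argue in the opposite direction.

The tools we use are classical. Lemma \ref{rev} is Kolmogorov's reversibility of gradient diffusions \cite{Kol37}. Approaching time reversal through Girsanov's theorem and a reversible reference measure is an idea of F\"ollmer \cite{Foe85}; see also \cite{Leo17,CCGL23}. The density \eqref{density} is a normalized form of the backwards martingale of \cite{FJ16}, and its logarithm is known in physics as the entropy production along a trajectory \cite{Sei05,CG08}. The supermartingale in Step 3 comes from the theory of Hellinger processes \cite[Chapter IV]{JS03}. Our contribution is the observation that, taken in this order, these tools prove both theorems with almost no computation.

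\subsection{Some preliminaries}

Besides It\^o's formula, we use two textbook results; see \cite{KS91}.
\begin{itemize}
\item \textit{Girsanov's theorem.} Let $V$ be a Brownian motion and $a$ a continuous adapted process on $[0,s]$. If $Z=\exp\big(\int\langle a,\dd V\rangle-\frac12\int|a|^2\,\dd u\big)$ is a martingale, as it is for bounded $a$, then $V-\int a\,\dd u$ is a Brownian motion on $[0,s]$ under the measure with density $Z_s$.
\item \textit{L\'evy's upward theorem.} If $\xi$ is integrable and the martingale $\E[\xi\,|\,\G_s]$ has continuous paths on $[0,T)$, then it converges almost surely, as $s\uparrow T$, to $\E\big[\xi\,\big|\,\sigma(\bigcup_{s<T}\G_s)\big]$.
\end{itemize}

\begin{lemma} \label{rev}
For each $s>0$ there is a measure $\QQ_s$ on $C([0,s];\R^n)$, invariant under the reversal $\omega\mapsto\omega(s-\,\cdot\,)$, with the following property. For every probability density $f$ on $\R^n$, the solution of \eqref{sde} on $[0,s]$ with initial density $f$ has law $(f/q)(\omega(0))\,\QQ_s(\dd\omega)$.
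\end{lemma}

\begin{proof}
Let $\WW_x$ be Wiener measure started at $x$, and let $\WW\coloneqq\int_{\R^n}\WW_x\,\dd x$. For $0=u_0<\dots<u_m=s$, the image of $\WW$ under $(\omega(u_0),\dots,\omega(u_m))$ has Lebesgue density $\prod_j g_{u_j-u_{j-1}}(x_j-x_{j-1})$, where the heat kernel $g_u$ is even. Hence $\WW$ is invariant under reversal. So is the functional
\[
K(\omega)\coloneqq\exp\Big(-\Psi(\omega(0))-\Psi(\omega(s))-\tfrac12\int_0^s\big(|\nabla\Psi|^2-\Delta\Psi\big)(\omega(u))\,\dd u\Big),
\]
and therefore so is $\QQ_s\coloneqq K\cdot\WW$. It suffices to show that the solution started at $x$ has density $K/q(x)$ with respect to $\WW_x$, and then to integrate against $f(x)\,\dd x$.

If $\Psi$ has compact support, Girsanov's theorem gives the density
\[
\exp\Big(-\int_0^s\big\langle\nabla\Psi(\omega(u)),\dd\omega(u)\big\rangle-\tfrac12\int_0^s|\nabla\Psi(\omega(u))|^2\,\dd u\Big),
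\]
which equals $K/q(x)$ by It\^o's formula for $\Psi(\omega(u))$. In general, replace $\Psi$ by a smooth, compactly supported function that agrees with it on $\{|y|\leqslant k\}$. On the set of paths $\{\max|\omega|<k\}$ this changes neither $K/q(x)$ nor, by pathwise uniqueness, the law of the solution. These sets exhaust the path space as $k\to\infty$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Let $\PP^*$ be the probability measure on $C([0,T];\R^n)$ under which $Y$ solves \eqref{sde} with initial law $P(T)$. Thus $V_s\coloneqq Y_s-Y_0+\int_0^s\nabla\Psi(Y_u)\,\dd u$ is a $\PP^*$-Brownian motion of $(\G_s)$.

\step{1} \textit{The density.} Fix $s\in(0,T]$. Under $\PP$, the segment $(X(T-s+u))_{0\leqslant u\leqslant s}$ solves \eqref{sde} with initial density $p(T-s,\cdot\,)$, and its reversal is $(Y_u)_{0\leqslant u\leqslant s}$. By Lemma \ref{rev}, the law of $(Y_u)_{0\leqslant u\leqslant s}$ is therefore
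\[
\ell\big(T-s,\omega(s)\big)\,\QQ_s(\dd\omega)\ \text{ under }\PP, \qquad\qquad \ell\big(T,\omega(0)\big)\,\QQ_s(\dd\omega)\ \text{ under }\PP^*.
\]
Since $\ell(T,\cdot\,)>0$, we may divide:
\begin{equation} \label{density}
\frac{\dd\PP}{\dd\PP^*}\bigg|_{\G_s}=Z_s\coloneqq\frac{\ell(T-s,Y_s)}{\ell(T,Y_0)}, \qquad 0\leqslant s\leqslant T,
\end{equation}
the case $s=0$ being trivial. Hence $Z$ is a $\PP^*$-martingale on $[0,T]$. It is continuous and positive on $[0,T)$ by Lemma \ref{basic}. As $Y$ has continuous paths, $\G_T=\sigma(\bigcup_{s<T}\G_s)$. L\'evy's theorem thus gives $Z_s\to Z_T$ as $s\uparrow T$, almost surely under $\PP^*$ and hence under $\PP$. Also, $0<Z_T<\infty$ holds $\PP$-almost surely, because $Z_T$ is the density of $\PP$.

\step{2} \textit{The decomposition on $[0,T)$.} Under $\PP^*$, It\^o's formula gives
\[
Z_s=1+\int_0^s Z_u\,\langle a_u,\dd V_u\rangle+A_s, \qquad 0\leqslant s<T,
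\]
with $A$ continuous, of locally finite variation, and $A_0=0$. Since $Z$ is a martingale, $A$ is a local martingale, and so it vanishes. Therefore $\log Z_s=\int_0^s\langle a_u,\dd V_u\rangle-F_s$. By \eqref{density} and Girsanov's theorem, $V-\int a\,\dd u$ is a $\PP$-Brownian motion on $[0,T)$. This process is the $\Wb$ of \eqref{bm}. Substituting $\dd V=\dd\Wb+a\,\dd s$, we obtain under $\PP$
\begin{equation} \label{open}
\log Z_s=N_s+F_s, \qquad N_s\coloneqq\int_0^s\langle a_u,\dd\Wb_u\rangle, \qquad 0\leqslant s<T.
\end{equation}

\step{3} \textit{Integrability.} We now work under $\PP$. By \eqref{open} and $\langle N\rangle=2F$,
\[
S_s\coloneqq\ee^{F_s/4}\big/\sqrt{Z_s}=\exp\big(-\tfrac12N_s-\tfrac18\langle N\rangle_s\big), \qquad 0\leqslant s<T.
\]
This is a positive local martingale started at $1$, so $\E_\PP[S_s]\leqslant1$. By Step 1 it converges to $S_T\coloneqq\ee^{F_T/4}/\sqrt{Z_T}\in(0,\infty]$ as $s\uparrow T$, and Fatou's lemma gives $\E_\PP[S_T]\leqslant1$. Put $r(x)\coloneqq q(x)\,\ee^{-|x|^2}/p(T,x)$, so that $-\log\ell(T,x)=|x|^2+\log r(x)$. Using $\log y\leqslant y$ twice, we find
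\begin{equation} \label{pathwise}
F_T=4\log S_T+2\log Z_T\leqslant4S_T+2\log\ell\big(0,X(0)\big)+2\,|X(T)|^2+2\,r\big(X(T)\big).
\end{equation}
All four terms on the right are integrable: the first as just shown, the second by (ii), the third by Lemma \ref{basic}, and the fourth because $\E_\PP[r(X(T))]=\int\ee^{-2\Psi(x)-|x|^2}\,\dd x<\infty$ by (i). Thus $\E_\PP[F_T]<\infty$, and Tonelli's theorem identifies this expectation as $\frac12\int_0^T I(P(t)\,|\,\mathrm{Q})\,\dd t$.

\smallskip

It follows that $\Wb$ extends continuously to a Brownian motion on $[0,T]$, and that $N$ extends to a continuous martingale on $[0,T]$, bounded in $L^2(\PP)$. Letting $s\uparrow T$ and using Step 1, we see that \eqref{open} holds at $s=T$ as well. This is \eqref{dec}. \qed

\subsection{The proof of Theorem \ref{pert}}

The potential $\Psi+B$ and the initial law $P(t_0)$ satisfy Assumptions \ref{ass}. Indeed, (i) and (iii) survive a compactly supported perturbation, and $P(t_0)$ has finite second moment. Furthermore, $\log\ell(t_0,X(t_0))+2B(X(t_0))$ is integrable: by (ii) if $t_0=0$, and by (ii) together with \eqref{dec} at $s=T=t_0$ otherwise.

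We may thus apply Theorem \ref{main} to \eqref{psde} on $[t_0,T]$. The likelihood ratio for the potential $\Psi+B$ is $\ell^\beta\ee^{2B}$, so the role of $a$ is played by $a^\beta+2b$, where $b_s\coloneqq\beta(Y_s)$. The Brownian motion \eqref{bm} becomes the process $\Wb^\beta$ of \eqref{pbm}. The integral $\int_0^{T-t_0}|a^\beta_s+2b_s|^2\,\dd s$ has finite $\PP^\beta$-expectation, and on the closed interval $[0,T-t_0]$ we have
\[
\dd\big(\log\ell^\beta(T-s,Y_s)+2B(Y_s)\big)=\big\langle a^\beta_s+2b_s,\dd\Wb^\beta_s\big\rangle+\tfrac12\,|a^\beta_s+2b_s|^2\,\dd s.
\]
On the other hand, \eqref{pbm} and It\^o's formula give
\[
\dd\big(2B(Y_s)\big)=\big\langle2b_s,\dd\Wb^\beta_s\big\rangle+\Big(2\big\langle b_s,a^\beta_s+b_s-\nabla\Psi(Y_s)\big\rangle+\operatorname{div}\beta(Y_s)\Big)\,\dd s.
\]
Subtracting the second equation from the first yields \eqref{pdec}. Since $\beta$, $\langle\beta,\nabla\Psi\rangle$ and $\operatorname{div}\beta$ are bounded, both $\int_0^{T-t_0}|a^\beta_s|^2\,\dd s$ and $F^\beta_{T-t_0}$ are $\PP^\beta$-integrable. In particular, $M^\beta$ is a martingale bounded in $L^2(\PP^\beta)$. \qed


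\appendix

\section{The proof of Lemma \ref{basic}} \label{app}

(a) The drift is locally Lipschitz, so there is a pathwise unique solution up to explosion. By (iii) there is a constant $C>0$ with $n-2\langle x,\nabla\Psi(x)\rangle\leqslant C(1+|x|^2)$ on $\R^n$. Start the solution at $x$, and let $\tau_k$ be its exit time from the ball of radius $k>|x|$. By It\^o's formula, $\ee^{-Ct}(1+|X(t)|^2)$ stopped at $\tau_k$ is a supermartingale. Hence
\[
\E\big[1+|X(t\wedge\tau_k)|^2\big]\leqslant\ee^{Ct}(1+|x|^2).
\]
So the probability of $\{\tau_k\leqslant t\}$ is $O(k^{-2})$, which excludes explosion. Fatou's lemma gives the same bound for $\E[1+|X(t)|^2]$, and we integrate it against the initial law.

\medskip

(b) This part is a hypothesis in \cite{KST20}, in a slightly weaker form. It follows from two classical facts about an equation $\partial_tu=\frac12\Delta u+\langle v,\nabla u\rangle+wu$ with smooth coefficients $v,w$ on $(0,\infty)\times\R^n$. First, every distributional solution is smooth \cite[Theorem 1.1]{Hor67}. Second, a non-negative smooth solution that vanishes at a point $(t,x)$ vanishes on $(0,t]\times\R^n$; this is the strong maximum principle \cite[Chapter 2]{Fri64}.

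It\^o's formula for test functions shows that the measure $P(t)(\dd x)\,\dd t$ solves \eqref{fp} in the sense of distributions. It therefore has a smooth density $p\geqslant0$. For $\varphi\in C_c^\infty(\R^n)$, the functions $t\mapsto\int\varphi\,\dd P(t)$ and $t\mapsto\int\varphi(x)\,p(t,x)\,\dd x$ are continuous on $(0,\infty)$ and agree almost everywhere. So $p(t,\cdot\,)$ is the density of $P(t)$ for every $t>0$. It has mass one, and hence has no zeros by the maximum principle. \qed


\end{document}
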